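\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}

\newcommand{\norm}[1]{\Vert#1\Vert_1}
\newcommand{\one}{{\bf 1}}
\newcommand{\alg}{{\bf g}}
\newcommand{\alh}{{\bf h}}
\newcommand{\aln}{{\bf n}}
\newcommand{\alr}{{\bf r}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Ad}{{\rm Ad}}

\title{Calder\'on--Zygmund decompositions\\ from F{\o}lner sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hebisch's theorem that connected amenable Lie
groups have the Calder\'on--Zygmund property. A greedy argument shows
that one F{\o}lner set at each scale suffices for the decomposition,
and an induction on dimension produces such sets.
\end{abstract}

\section{Abstract theory}

\begin{defn}[Hebisch and Steger \cite{HS}]\label{CZ}
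A metric measure space $(M,d,\mu)$ has the \emph{Calder\'on--Zygmund
property} if the following holds for some constant $C$. Whenever
$f\in L^1$ and $\lambda>C\norm{f}/\mu(M)$ (any $\lambda>0$ is allowed
if $\mu(M)=\infty$), one can write $f=g+\sum f_i$ and find sets $Q_i$,
points $x_i$ and radii $r_i$ such that
\begin{itemize}
\item $f_i$ vanishes off $Q_i$, $\int f_i=0$ and
$Q_i\subset B(x_i,Cr_i)$,
\item $|g|\leq C\lambda$ almost everywhere and
$\sum\norm{f_i}\leq C\norm{f}$,
\item the sets $Q_i^*=\{x: d(x,Q_i)<r_i\}$ satisfy
$\sum\mu(Q_i^*)\leq C\norm{f}/\lambda$.
\end{itemize}
\end{defn}

\begin{theo}[Hebisch \cite{H}]\label{main}
Every connected amenable Lie group, equipped with left Haar measure and
any right-invariant optimal control (Carnot--Carath\'eodory) metric,
has the Calder\'on--Zygmund property.
\end{theo}

The proofs for particular groups of exponential growth in
\cite{HS,MOV,DLMV}, and the general proof in \cite{H}, begin by
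building a family of sets which can play the role of cubes. In \cite{H}
this takes Christ's dyadic cubes on a nilpotent quotient, a Borel
lifting of these cubes and chains of metrics on a normal subgroup. The
general case is then reached through root decompositions and distortion
estimates. We use none of these tools. Our observation is that it
suffices to decompose a fixed fraction of $f$ and to repeat, and that a
fixed fraction can be handled by a greedy choice among the translates
of a single set at each scale. In exchange, we do not obtain the
doubling families of \cite{H} or their maximal inequality, which are
not part of Theorem \ref{main}. (The recent preprint \cite{V} is known
to us only by its title, so we make no comparison with it.)

Throughout this section $G$ is a locally compact group, and $d$ is a
right-invariant metric which defines the topology and has relatively
compact balls. We write $B(r)$ for the open ball about $e$, so that
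$B(r)^{-1}=B(r)$ and $\{x: d(x,Q)<r\}=B(r)Q$. Left Haar measure is
denoted by $|E|$ or $dy$, and the modular function is given by
$|Ey|=\Delta(y)|E|$. Under the substitution $y\mapsto y^{-1}$ the
measure $\Delta(y)^{-1}dy$ becomes $dy$. Hence, for a compact set $F$
of positive measure and any $z\in G$,
\begin{equation}\label{one}
\int_G\frac{\one_{Fy}(z)}{|Fy|}\,dy
=\frac1{|F|}\int_G\one_F(zy)\,dy=1.
\end{equation}

\begin{theo}\label{abstract}
Suppose that there is $A\geq1$ such that for every $r>0$ some nonempty
compact set $F$ satisfies
\begin{equation}\label{folner}
F\subset B(Ar),\qquad |B(r)F|\leq A|F|.
\end{equation}
Then $G$ has the Calder\'on--Zygmund property.
\end{theo}

Put $L=5A$ and $B_k=B(L^k)$ for $k\in{\mathbb Z}$. Take $F$ from
(\ref{folner}) with $r=2L^k$; it necessarily has positive measure. Let
$a\in F$ minimize $\Delta$ on $F$, and put $F_k=Fa^{-1}$. Then
$F_k\subset B(4AL^k)$, and for all $x\in G$
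\begin{equation}\label{Fk}
B_kF_k\subset B_{k+1},\qquad |B_k^2F_kx|\leq A|F_kx|,\qquad
\Delta\geq1\ \mbox{ on }F_k.
\end{equation}
The next lemma gives a decomposition at height $\lambda=1$, up to a
remainder.

\begin{lem}\label{fraction}
Let $f\geq0$ be integrable, vanish off a compact set $S$, and satisfy
$A\norm{f}<|G|$. Then $f=g+\sum f_i+\tilde f$, where
$$
0\leq g\leq\tfrac52,\qquad \sum\norm{f_i}\leq2\norm{f},\qquad
\tilde f\geq0,\qquad \norm{\tilde f}\leq\tfrac9{10}\norm{f}.
$$
Each $f_i$ has integral zero and vanishes off a set
$Q_i\subset B(x_i,2L^2r_i)$, and $\sum|Q_i^*|\leq5A\norm{f}$.
\end{lem}

{\it Proof}: Call a function $u$ with $0\leq u\leq f$ {\it $k$-light}
if
$$
\int_{B_kF_kx}u\leq|F_kx|\qquad\mbox{for all }x\in G.
$$
If $B_kF_kx$ contains a point $z\in S$, then $B_kz\subset B_k^2F_kx$,
so by (\ref{Fk})
\begin{equation}\label{lower}
|F_kx|\geq A^{-1}|B_k|\min_S\Delta.
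\end{equation}
For large $k$ the right side exceeds $\norm{f}$, because either
$|G|=\infty$, or $G$ is compact and $\Delta=1$. So we can fix $k_0$
such that $u_{k_0+1}=f$ is $(k_0+1)$-light.

We now go down through the scales $k=k_0,k_0-1,\dots$. From a
$(k+1)$-light function $u_{k+1}$ we obtain a $k$-light function
$u_k\leq u_{k+1}$ in three steps.

\medskip
{\bf Step} 1 (cutting off heavy pieces). Start with $v=u_{k+1}$. As
long as $v$ is not $k$-light, take a new index $i$ and a point $x_i$
with
$$
m_i:=\int_{B_kF_kx_i}v>|F_kx_i|,
$$
put $h_i=v\one_{B_kF_kx_i}$, and replace $v$ by $v-h_i$. By
(\ref{lower}) the masses $m_i$ are bounded below, so the process stops.
We get a finite set $I_k$ of indices and a $k$-light function
$v=u_{k+1}-\sum_{i\in I_k}h_i$.

\medskip
{\bf Step} 2 (finding room for them). We build disjoint sets $T_i$,
$i\in I_k$. They are empty at first, and $\Omega_k$ always denotes
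their current union. As long as there are $i\in I_k$ and
$y\in F_{k+1}^{-1}x_i$ with
$$
|T_i|<m_i\qquad\mbox{and}\qquad|F_ky\cap\Omega_k|\leq\tfrac12|F_ky|,
$$
add $F_ky\setminus\Omega_k$ to $T_i$ and record $y$ in a set $Y_i$.
Since $\Delta\geq1$ on $F_{k+1}$, we have $|F_ky|\leq|F_kx_i|<m_i$, so
$|T_i|$ never exceeds $2m_i$. Each move adds measure at least
$\frac12|F_ky|$, which is bounded below because $y$ stays in a compact
set. So this process stops too, and then
\begin{equation}\label{room}
T_i\subset F_kY_i,\qquad\sum_{y\in Y_i}|F_ky|\leq2|T_i|\leq4m_i.
\end{equation}

Let $J=\{i\in I_k:|T_i|<m_i\}$. For every $y\in G$ we claim that
\begin{equation}\label{key}
\sum_{i\in J}m_i\,\frac{\one_{F_{k+1}y}(x_i)}{|F_{k+1}y|}
\leq2\,\frac{|F_ky\cap\Omega_k|}{|F_ky|}.
\end{equation}
Indeed, if $x_i\in F_{k+1}y$, then $h_i$ vanishes off
$B_kF_kx_i\subset B_{k+1}F_{k+1}y$. As $\sum_{i\in J}h_i\leq u_{k+1}$
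and $u_{k+1}$ is $(k+1)$-light, the left side is at most $1$. If it is
not zero, then $y\in F_{k+1}^{-1}x_i$ for some $i\in J$, and the right
side exceeds $1$ because the process has stopped.

Integrating (\ref{key}) in $y$, and using (\ref{one}) on both sides, we
get $\sum_{i\in J}m_i\leq2|\Omega_k|$. The other indices have
$m_i\leq|T_i|$. Therefore $\sum_{i\in I_k}m_i\leq3|\Omega_k|$.

\medskip
{\bf Step} 3 (clearing a neighbourhood). Let $u_k=0$ on $B_k\Omega_k$
and $u_k=v$ elsewhere. This function is $k$-light. Since $v$ is
$k$-light, (\ref{room}) gives
$$
\norm{v-u_k}\leq\sum_{i\in I_k}\sum_{y\in Y_i}\int_{B_kF_ky}v
\leq\sum_{i\in I_k}\sum_{y\in Y_i}|F_ky|\leq2|\Omega_k|.
$$
Together with Step 2 this yields
\begin{equation}\label{loss}
\norm{u_{k+1}-u_k}\leq5|\Omega_k|.
\end{equation}

\medskip
It remains to assemble the pieces. For $i\in I_k$ put $r_i=L^k$ and
$Q_i=B_kF_kx_i\cup T_i$. By (\ref{Fk}) and (\ref{room}),
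$$
Q_i\subset B_{k+1}B_{k+2}x_i\subset B(x_i,2L^2r_i),
$$
$$
|Q_i^*|\leq|B_k^2F_kx_i|+\sum_{y\in Y_i}|B_kF_ky|\leq5Am_i.
$$
In particular $Q_i$ has diameter less than $L^{k+3}$. It also contains
a point where $u_{k+1}>0$. If $k+3\leq l\leq k_0$, then
$u_{k+1}\leq u_l=0$ on $B_l\Omega_l$, so $Q_i$ cannot meet $\Omega_l$.
Thus $\Omega_k\cap\Omega_l=\emptyset$ for such $l$, and
$\sum_i\one_{T_i}\leq3$, where $i$ now runs over all scales.

The function $u=\lim_{k\to-\infty}u_k$ is $k$-light for every
$k\leq k_0$, so
$$
\frac1{|F_k|}\int_{F_k}u(ax)\,da=\frac1{|F_kx|}\int_{F_kx}u\leq1.
$$
As $k\to-\infty$ the sets $F_k$ shrink to $e$, and the left side, as a
function of $x$, tends to $u$ in $L^1$. Hence $u\leq1$ almost
everywhere. Put $\theta_i=|T_i|/(2m_i)\in[0,1]$ and
$$
f_i=\theta_ih_i-\tfrac12\one_{T_i},\qquad
g=u+\tfrac12\sum\one_{T_i},\qquad
\tilde f=f-u-\sum\theta_ih_i.
$$
Then $f=g+\sum f_i+\tilde f$ and $0\leq g\leq\frac52$. Each $f_i$
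vanishes off $Q_i$, has integral zero, and has norm at most
$|T_i|\leq2m_i$. Since $\sum h_i\leq f-u$, we have $\tilde f\geq0$ and
$\sum m_i\leq\norm{f}$, which gives the bounds on $\sum\norm{f_i}$ and
$\sum|Q_i^*|$. Finally, by (\ref{loss}),
$$
\norm{\tilde f}=\norm{f-u}-\tfrac12\sum_k|\Omega_k|
\leq\tfrac9{10}\norm{f-u}\leq\tfrac9{10}\norm{f}.
$$
$\diamond$

\medskip
{\it Proof of Theorem \ref{abstract}}: Splitting $f$ into four parts,
we may assume that $f\geq0$. Let $\lambda>A\norm{f}/|G|$,
$q=\sqrt{19/20}$ and $f^{(0)}=f$. Suppose that $f^{(n)}\geq0$ and
$\norm{f^{(n)}}\leq q^{2n}\norm{f}$. Let $\varphi$ be the restriction
of $f^{(n)}$ to a compact set carrying at least half of its integral.
Lemma \ref{fraction} applies to $\varphi/(q^n\lambda)$. Multiplying
back, we get $\varphi=g_n+\sum_if_{n,i}+\tilde\varphi$ with
$$
0\leq g_n\leq\tfrac52q^n\lambda,\qquad
\sum_i\norm{f_{n,i}}\leq2q^{2n}\norm{f},\qquad
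\sum_i|Q_{n,i}^*|\leq5Aq^n\frac{\norm{f}}{\lambda}.
$$
The function $f^{(n+1)}=f^{(n)}-\varphi+\tilde\varphi$ is nonnegative
and has norm at most $\frac{19}{20}\norm{f^{(n)}}$, so we can continue.
In the limit $f=\sum_ng_n+\sum_{n,i}f_{n,i}$ in $L^1$. Summing the
three geometric series gives all conditions of Definition \ref{CZ}.
$\diamond$

\medskip
{\bf Remark} Choosing translates which are at least half new, from
large scales to small ones, is a device from the covering arguments of
Ornstein and Weiss \cite{OW} and Lindenstrauss \cite{L}. Balancing a
piece of $f$ on a separately chosen set also occurs in Tolsa's
decomposition \cite{To}. The final iteration is the one used for the
open mapping theorem.

\section{Base case: semidirect products}

Let $U$ be a compact symmetric neighbourhood of $e$ in a connected Lie
group $G$. We say that $G$ has {\it controlled F{\o}lner sets} if there
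is an integer $A$ such that for every integer $n\geq1$ some nonempty
compact set $F$ satisfies
$$
F\subset U^{An},\qquad|U^nF|\leq A|F|.
$$
The choice of $U$ affects only $A$, since any two such neighbourhoods
lie in powers of each other.

This is Tessera's notion of controlled F{\o}lner pairs. He constructed
them on all connected amenable Lie groups by means of the exponential
radical \cite{T1}; see also \cite{CT}. We do not use his theorem, but
prove it again in this section and the next. Our sets are products, as
in \cite{T1,CT,H}, but no estimate of distortion is needed.

\begin{theo}\label{base}
Let $H$ be a connected Lie group acting smoothly by automorphisms on a
simply connected nilpotent Lie group $N$. If $H$ has controlled
F{\o}lner sets, then so does $H\ltimes N$.
\end{theo}

The proof rests on a uniform doubling property of $N$, whose Lie
algebra we denote by $\aln$. The idea of getting uniformity from a free
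nilpotent group is taken from \cite{H}, and the choice of basis below
is Auerbach's.

\begin{lem}\label{nil}
There is an integer $c$, depending only on $\dim N$, with the following
property. Let $\Sigma\subset\aln$ be a compact spanning set with
$t\Sigma\subset\Sigma$ for $|t|\leq1$, and let $n\geq1$ be an integer.
Then some compact set $V\subset N$ satisfies
$$
(\exp\Sigma)^n\subset V\subset(\exp(n\Sigma))^c,\qquad|V^2|\leq c|V|.
$$
\end{lem}

{\it Proof}: Let $p=\dim N$. Let $\tilde N$ be the simply connected
free nilpotent Lie group of step $p$, with Lie algebra generators
$e_1,\dots,e_p$. Fix a left-invariant Riemannian metric on $\tilde N$
in which the $e_i$ are unit vectors, and let $K$ be the closed ball of
radius $p$ about $e$. The compact symmetric set
$P=\bigcup_i\exp([-1,1]e_i)$ generates $\tilde N$, so by Baire's
theorem some power of $P$ is a neighbourhood of $e$. By compactness we
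can fix $c$ such that $K\subset P^c$ and $K^2$ is covered by $c$ left
translates of $K$.

Choose $X_1,\dots,X_p\in\Sigma$ maximizing $|\det(X_1,\dots,X_p)|$. By
Cramer's rule every $X\in\Sigma$ has the form $\sum t_iX_i$ with
$|t_i|\leq1$. Let $\phi:\tilde N\to N$ be the homomorphism with
$d\phi(e_i)=nX_i$, and put $V=\phi(K)$. Then $\exp X$ is the image of
$\exp(n^{-1}\sum t_ie_i)$, which lies within distance $p/n$ of $e$.
Hence $(\exp\Sigma)^n\subset V$. Next, $\phi(P)\subset\exp(n\Sigma)$
gives the second inclusion. Finally, $V^2$ is covered by $c$ left
translates of $V$.
$\diamond$

\medskip
{\it Proof of Theorem \ref{base}}: Let $W$ be a compact symmetric
neighbourhood of $e$ in $H$, with constant $A$. Let $D$ be a closed
Euclidean ball about $0$ in $\aln$. In $H\ltimes N$ we use the
neighbourhood $U=W(\exp D)\cup(\exp D)W$. Given $n$, take a nonempty
compact $E\subset W^{An}$ with $|W^nE|\leq A|E|$. Apply Lemma \ref{nil}
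to
$$
\Sigma=\{\Ad(h)X:\ h\in W^{(A+1)n},\ X\in D\}
$$
to get $V$, and put $F=EV$.

Since $\exp(n\Ad(h)X)=h(\exp X)^nh^{-1}$, we have
$\exp(n\Sigma)\subset U^{(2A+3)n}$. Therefore
$$
F\subset U^{(A+c(2A+3))n}.
$$
The identity $(\exp X)h=h\exp(\Ad(h^{-1})X)$ shows that
$UW^jE\subset W^{j+1}E\exp\Sigma$ for $0\leq j<n$. By induction
$U^nE\subset W^nE(\exp\Sigma)^n$, and so $U^nF\subset(W^nE)V^2$. In the
coordinates $(h,x)\mapsto hx$, left Haar measure on $H\ltimes N$ is the
product of the left Haar measures of $H$ and $N$. Thus
$$
|U^nF|\leq|W^nE|\,|V^2|\leq Ac|E|\,|V|=Ac|F|.
$$
$\diamond$

\section{Reduction to semidirect products}

The first lemma is a standard integration over the kernel; compare the
treatment of quotients in \cite{T2}.

\begin{lem}\label{quot}
Let $\pi:G_1\to G$ be a surjective homomorphism of connected Lie
groups. If $G_1$ has controlled F{\o}lner sets, then so does $G$.
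\end{lem}

{\it Proof}: Let $U$, $A$, $n$ and $F$ be as in the definition for
$G_1$. We use the neighbourhood $\pi(U)$ in $G$. For compact
$E\subset G_1$ define a function on $G$ by
$$
w_E(\pi(x))=\int_{\ker\pi}\one_E(xz)\,dz.
$$
It vanishes off $\pi(E)$ and is upper semicontinuous by Fatou's lemma.
With suitably normalized left Haar measures, Weil's formula gives
$\int_Gw_E=|E|$.

For $t>0$ the set $E_t=\{w_F\geq t\}$ is compact and lies in
$\pi(U)^{An}$. If $b\in U^n$, then
$w_{U^nF}(\pi(bx))\geq w_F(\pi(x))$. So $w_{U^nF}\geq t$ on
$\pi(U)^nE_t$, and
$$
\int_0^\infty|\pi(U)^nE_t|\,dt\leq|U^nF|\leq A|F|
=A\int_0^\infty|E_t|\,dt.
$$
Since $0<|F|<\infty$, there is $t$ with $|E_t|>0$ and
$|\pi(U)^nE_t|\leq A|E_t|$.
$\diamond$

\begin{lem}\label{supp}
Let $\alg$ be a real Lie algebra with radical $\alr\neq0$, and let
$\aln$ be its largest nilpotent ideal. Then $\alg=\alh+\aln$ for some
proper subalgebra $\alh$.
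\end{lem}

{\it Proof}: If $\ad X$ is nilpotent for every $X\in\alr$, then
$\alr=\aln$ by Engel's theorem, and we take for $\alh$ a Levi
subalgebra. Otherwise choose $X\in\alr$ with $\ad X$ not nilpotent, and
put $T=(\ad X)^{\dim\alg}$. The generalized kernel $\alh=\ker T$ of the
derivation $\ad X$ is a proper subalgebra, and
$\alg=\alh\oplus T\alg$ by Fitting's lemma. It remains to recall that
$[\alr,\alg]\subset\aln$, so that $T\alg\subset\aln$.
$\diamond$

\medskip
{\it Proof of Theorem \ref{main}}:

{\bf Step} 1. A connected amenable Lie group is compact modulo its
radical \cite[Chapter 3]{P}. So $\alg/\alr$ is compact semisimple (or
zero), where $\alg$ is the Lie algebra of the group and $\alr$ is the
radical of $\alg$. We show by induction on dimension that every
connected Lie group $G$ with such a Lie algebra has controlled
F{\o}lner sets.

If $\alr=0$, then $G$ is compact by Weyl's theorem, and $F=G$ works.
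Otherwise write $\alg=\alh+\aln$ as in Lemma \ref{supp}, and let $H$
and $N$ be the simply connected groups with Lie algebras $\alh$ and
$\aln$. The ideal $\alh\cap\alr$ of $\alh$ is solvable and
$\alh/(\alh\cap\alr)\cong\alg/\alr$, so the inductive hypothesis
applies to $H$. By Theorem \ref{base}, $H\ltimes N$ has controlled
F{\o}lner sets. The map $(X,Y)\mapsto X+Y$ is a Lie algebra
homomorphism of $\alh\ltimes\aln$ onto $\alg$. It integrates to a
homomorphism of the simply connected group $H\ltimes N$ onto $G$, and
Lemma \ref{quot} completes the induction.

\medskip
{\bf Step} 2. Let $d$ be a right-invariant optimal control metric on
$G$. We use its standard properties: it is a length metric defining the
topology, its closed balls are compact, and
$|B(2r)|\leq C_0|B(r)|$ for $0<r\leq1$ and some $C_0$ \cite{NSW}.

For $r\leq1$ let $F$ be the closed ball of radius $r$ about $e$. Then
$F\subset B(r)F\subset B(2r)$ and $|B(r)F|\leq C_0|F|$. For $r>1$ let
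$U$ be the closed unit ball and $n=\lceil r\rceil\leq2r$, and take the
set $F$ given by Step 1. Then $B(r)\subset U^n$ and
$F\subset U^{An}\subset B(3Ar)$, so $|B(r)F|\leq A|F|$. Thus
(\ref{folner}) holds for all $r>0$ with the constant $\max(C_0,3A)$,
and Theorem \ref{abstract} finishes the proof.
$\diamond$

\medskip
{\bf Remark} Theorem \ref{abstract} uses no Lie structure. Combined
with the F{\o}lner pairs of \cite{T1}, it also gives the
Calder\'on--Zygmund property for word metrics on polycyclic groups,
solvable Baumslag--Solitar groups and lamplighter groups over
${\mathbb Z}$ with finite lamps.

\end{document}
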